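\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ds}{D^{\sharp}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fin}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmin}{argmin}

\title{Sharp rates for robust mean estimation with respect to pseudo-norms\\ under a second moment assumption}
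\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a mean vector in a pseudo-norm $\norm{x}_S=\sup_{v\in S}\inr{v,x}$ from $N$ observations that have only a covariance matrix, $m$ of which are corrupted by an adversary. Suppose that the weak variance is at most $\sigma^2$, the Gaussian mean width is at most $\sigma\sqrt D$, and the covariance has rank at most $\rho$. We prove that, in the worst case over $S$, the minimax rate at confidence $1-\delta$ is, up to absolute constants,
\[
\sigma\min\left(\sqrt{\frac{\rho}{N}},\ \sqrt{\frac{\Ds}{N}}+\frac{\Ds}{N}\right)+\sigma\sqrt{\frac{m+\log(1/\delta)}{N}},
\qquad \Ds=\sqrt{\frac{D\rho}{\log(e\rho/D)}} .
\]
A convex program attains this rate. This improves the Rademacher upper bound of Depersin and Lecu\'e, and shows that their Gaussian lower bound can miss the heavy-tailed rate by a power of $\rho$ at every sample size. When the covariance is known, a second convex program attains the Gaussian rate for every $S\subset\bR^d$ once $N\ge d$. A construction from Reed--Muller codes shows that $d^{1-o(1)}$ observations are necessary for this. For the $\ell_p$ norms we attain the Gaussian rate, with high probability and under corruption, from $O(\min(p,\log d)+m+\log(1/\delta))$ observations.
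\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a bounded symmetric subset of $\bR^d$ and let $\norm{x}_S=\sup_{v\in S}\inr{v,x}$. Independent random vectors $\tilde X_1,\dots,\tilde X_N$ have mean $\mu^*$ and covariance $\Sigma$. An adversary inspects them and replaces at most $m$ of them by arbitrary vectors. From the resulting data $X_1,\dots,X_N$ we want an estimator $\hat\mu$ for which $\norm{\hat\mu-\mu^*}_S$ is as small as possible with probability $1-\delta$. The Euclidean case without corruption was solved in \cite{LM1}, and the study of general norms began in \cite{LM2}.

Three parameters appear in the known bounds:
\[
\sigma_S=\sup_{v\in S}\|\Sigma^{1/2}v\|_2,\qquad
\ell_S=\bE\|\Sigma^{1/2}G\|_S,\qquad
\Rad_S=\bE\Big\|\frac1{\sqrt N}\sum_{i=1}^N\eps_i(\tilde X_i-\mu^*)\Big\|_S .
\]
Here $G\sim\cN(0,I_d)$ and the $\eps_i$ are independent random signs. Thus $\sigma_S^2$ is the weak variance, $\ell_S$ is the Gaussian mean width of $\Sigma^{1/2}S$, and $\Rad_S$ is the Rademacher complexity. The letters $c,C$ denote absolute constants, and $\lesssim$, $\asymp$ hide absolute constants. Our starting point is the following pair of results of Depersin and Lecu\'e.

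\begin{Theorem}[Theorems 3 and 5 in \cite{DL}]\label{thm:DL}
\emph{(a)} Let $S$ span $\bR^d$, let $\Sigma$ be invertible and let $\delta\le1/4$. If an estimator has error at most $r$ with probability $1-\delta$ on i.i.d.\ $\cN(\mu^*,\Sigma)$ data, for every $\mu^*$, then
\begin{equation}\label{eq:subg}
r\gtrsim \frac{\ell_S+\sigma_S\sqrt{\log(1/\delta)}}{\sqrt N}.
\end{equation}
\emph{(b)} For $16m<K\le N$, the solution $\hat\mu_K$ of a convex program built from medians of $K$ block means satisfies, with probability at least $1-e^{-K/512}$,
\[
\norm{\hat\mu_K-\mu^*}_S\lesssim\frac{\Rad_S+\sigma_S\sqrt K}{\sqrt N}.
\]
\end{Theorem}

We call the right-hand side of \eqref{eq:subg} the \emph{subgaussian rate}. As noted in \cite{DL}, the two parts match when $\Rad_S\lesssim\ell_S$. A second moment does not ensure this. Take the $\ell_\infty$ norm, and let $\tilde X_i$ be uniform on $\{\pm\sqrt{Nd}\,e_j:j\le d\}$ with probability $1/N$ and zero otherwise. Then $\Sigma=I_d$ and $\ell_S\asymp\sqrt{\log(ed)}$, whereas $\Rad_S\ge\sqrt d/e$ for every $N$.

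Minsker \cite{Mi} and Oliveira and Resende \cite{OR} obtain a better dependence on $m$ under higher moments. Their complexity term is still of order $\Rad_S/\sqrt N$, and \cite{OR} asks whether it is necessary. Bartl and Mendelson \cite{BM} reach the Gaussian mean width in a related problem, the uniform estimation of $\bE u(f(X))$ over a class of \emph{centered} functions $f$. They assume an $L_4$--$L_2$ norm equivalence and approximate knowledge of the $L_2$ distances. The closest work to ours is that of Aden-Ali, Cherapanamjeri, H{\o}gsgaard, Larsen and Zhivotovskiy, who treat the $\ell_p$ norms with identity covariance.

\begin{Theorem}[\cite{ACHLZ}]\label{thm:ACHLZ}
Let $2\le p\le\infty$ and $\bar p=\min(p,\max(2,\log d))$. Over the laws with covariance $I_d$, and with $m=0$, the minimax expected $\ell_p$ error is of order $d^{1/\bar p}\sqrt{\bar p/N}$ if $\bar p\le2\lceil N/2\rceil$, and of order $d^{1/(2\lceil N/2\rceil)}$ otherwise.
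\end{Theorem}

In this setting the expected error is of order $\ell_S/\sqrt N$ as soon as $N\gtrsim\log d$. The same paper finds the high-probability rate for $p=\infty$. It leaves open the high-probability rate for $2<p<\infty$, and the case of general norms.

We show that general norms behave quite differently.
\begin{itemize}
\item Our main result, Theorem~\ref{thm:main}, determines the worst-case minimax rate under a second moment assumption. It is sharp up to absolute constants in $\sigma_S$, $\ell_S$, $\rho=\rank\Sigma$, $N$, $m$ and $\delta$ simultaneously. The rate can exceed the subgaussian rate by a factor $(\rho/\log\rho)^{1/4}$, however large $N$ is. The upper bound comes from a strengthening of Theorem~\ref{thm:DL}(b) that holds for every $S$ (Theorem~\ref{thm:mom}).
\item If $\Sigma$ is known and $N\ge\rho$, then $\Rad_S$ can be replaced by $\ell_S$ for every $S$ (Theorem~\ref{thm:chain}). The exponent of $\rho$ in this condition cannot be lowered. For every $\beta<1$ and $N\le d^\beta$, some norm forces a polynomial loss even though $\Sigma=I_d$ (Theorem~\ref{thm:RM}). The threshold $\log d$ of Theorem~\ref{thm:ACHLZ} thus becomes $d^{1-o(1)}$.
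\item For the $\ell_p$ norms we obtain the optimal high-probability rate, with corruption, when $N\gtrsim\bar p+m+\log(1/\delta)$ (Theorem~\ref{thm:lp}).
\end{itemize}

Section~\ref{sec:minimax} states the minimax rates. Section~\ref{sec:convex} describes the estimators and their guarantees. Section~\ref{sec:proofs} contains the proofs.

\section{Deviation minimax rates under a second moment assumption}\label{sec:minimax}

Let $\cP$ be a class of laws on $\bR^d$. We write $r^*(\cP,S;N,\delta,m)$ for the infimum of all $r$ for which some estimator satisfies $\bP[\norm{\hat\mu-\mu^*}_S\le r]\ge1-\delta$ whenever the $\tilde X_i$ are i.i.d.\ with a law in $\cP$ and at most $m$ of them are modified. The estimator may depend on $\cP,S,N,\delta$ and $m$.

One always has $\sqrt{2/\pi}\,\sigma_S\le\ell_S\le\sigma_S\sqrt{\rank\Sigma}$. For $\sigma>0$, an integer $\rho\geq 1$ and a real $D\in[1,\rho]$, we therefore consider
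\[
\cP_S(\sigma,D,\rho)=\big\{\text{laws on $\bR^d$ with a covariance $\Sigma$}:\ \sigma_S\le\sigma,\ \ \ell_S\le\sigma\sqrt D,\ \ \rank\Sigma\le\rho\big\}.
\]
On the Gaussian laws of this class the empirical mean has complexity term $\sigma\sqrt{D/N}$, so $D$ acts as a dimension. On the whole class this role passes to
\[
\Ds=\sqrt{\frac{D\rho}{\log(e\rho/D)}},\qquad\text{which satisfies}\qquad D\le \Ds\le\sqrt{D\rho}\le\rho .
\]

\begin{Theorem}\label{thm:main}
Let $0<\delta\le1/4$ and $N\ge C(m+\log(1/\delta))$. Then
\begin{equation}\label{eq:main}
\sup_{d,\,S}\ r^*\big(\cP_S(\sigma,D,\rho),S;N,\delta,m\big)\asymp
\sigma\min\left(\sqrt{\frac{\rho}{N}},\ \sqrt{\frac{\Ds}{N}}+\frac{\Ds}{N}\right)+\sigma\sqrt{\frac{m+\log(1/\delta)}{N}},
\end{equation}
where the supremum runs over all $d$ and all bounded symmetric $S\subset\bR^d$. For every $S$, the upper bound is attained by the convex program $\hat\mu_K$ of Section~\ref{sec:convex} with $K\asymp\min(N,\Ds+m+\log(1/\delta))$. The lower bound is attained by a finite set $S$ in dimension at most $\rho^2$.
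\end{Theorem}

The first term in \eqref{eq:main} has the Gaussian order $\sigma\sqrt{D/N}$ only when $D\asymp\rho$. At the other extreme, take $D=1$, $m=0$ and $\delta=1/4$. The subgaussian rate of every law in the class is then $O(\sigma/\sqrt N)$, while \eqref{eq:main} is of order
\begin{equation}\label{eq:price}
\left[\Big(\frac{\rho}{\log(e\rho)}\Big)^{1/4}+\Big(\frac{\rho}{N\log(e\rho)}\Big)^{1/2}\right]\frac{\sigma}{\sqrt N}.
\end{equation}
The loss persists as $N\to\infty$. This is compatible with the central limit theorem because the least favorable laws depend on $N$. The upper bound is also a polynomial improvement: in the example of the introduction, Theorem~\ref{thm:DL}(b) gives $\sqrt{d/N}$, and Theorem~\ref{thm:main} gives $d^{1/4}/\sqrt N+\sqrt d/N$.

The laws behind the lower bound have different covariance matrices, so it is natural to ask what happens when $\Sigma$ is known. Let $\cI_d$ be the class of laws on $\bR^d$ with covariance $I_d$. For an even integer $\kappa\geq2$, let $\cI_{d,\kappa}$ consist of the laws in $\cI_d$ whose first $\kappa$ moments are subgaussian:
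\[
\norm{\inr{X-\bE X,v}}_{L_j}\le C_0\sqrt j\,\norm v_2\qquad\text{for all }v\in\bR^d\text{ and }2\le j\le\kappa .
\]
Here $C_0$ is a fixed, sufficiently large absolute constant. For $\cP\subset\cI_d$ we measure the loss against the subgaussian rate by
\[
\Gamma(\cP,N)=\sup_{S\neq\{0\}}\ \frac{r^*(\cP,S;N,1/4,0)}{\ell_S/\sqrt N}.
\]

\begin{Theorem}\label{thm:RM}
\emph{(a)} Let $1\le s<t$ be integers such that $B:=d^{1/t}/(4tN^{1/(t-s)})\ge8$. Then
\begin{equation}\label{eq:RM}
\Gamma(\cI_d,N)\ge\frac{B^{s/2}}{12\sqrt{\log d}} .
\end{equation}
Consequently, for fixed $\beta\in(0,1)$ and $\varepsilon>0$ and all large enough $d$,
\begin{align}
\Gamma(\cI_d,N)&\ge d^{(1-\sqrt\beta)^2/2-\varepsilon}&&\text{for all }N\le d^\beta,\label{eq:RM1}\\
\Gamma(\cI_d,N)&\ge\log d&&\text{for all }N\le d\exp\big(-6\sqrt{\log d\,\log\log d}\big).\label{eq:RM2}
\end{align}
\emph{(b)} If $t\ge3$ is an integer and $16\kappa N\le d^{1/t}$, then
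\[
\Gamma(\cI_{d,\kappa},N)\ge\frac{d^{1/2-1/t}}{8(2\kappa N)^{t/2}\sqrt{\log d}} .
\]
\end{Theorem}

Theorem~\ref{thm:chain} below gives $\Gamma(\cI_d,N)\lesssim\sqrt{1+d/N}$ for $N\ge C$. Hence the sample size from which the subgaussian rate holds for all norms lies between $d^{1-o(1)}$ and $d$. When $N=d^{o(1)}$ the loss is $d^{1/2-o(1)}$, and part (b) shows that $d^{o(1)}$ subgaussian moments do not reduce it. In particular, an $L_4$--$L_2$ equivalence and a known covariance are not enough to estimate a mean vector at the subgaussian rate. This does not conflict with \cite{BM}, because the functions $\inr{\cdot,v}$ are not centered.

Both lower bounds also hold for genuine norms, up to constants. It suffices to add small multiples of the vectors $\pm e_j$ to $S$.

Three questions remain open. Theorem~\ref{thm:main} concerns the worst norm and does not give the rate of each individual norm. It is sharp in terms of the rank, but we do not know the sharp rate in terms of the ambient dimension. Finally, for $N=d^\beta$ we only place the exponent of $\Gamma(\cI_d,N)$ between $(1-\sqrt\beta)^2/2$ and $(1-\beta)/2$.

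\section{Convex programs}\label{sec:convex}

\subsection{Construction of the estimators}

Passing to a countable dense symmetric subset does not change $\norm\cdot_S$, so we take $S$ countable. We write $|v|_\Sigma=\|\Sigma^{1/2}v\|_2$. Each of our estimators first estimates $\inr{\mu^*,v}$ for every $v\in S$ and then fits a vector to these values.

\begin{Definition}
For a bounded function $g:S\to\bR$, let
\[
\hat\mu[g]\in\argmin_{\mu\in\bR^d}\ \sup_{v\in S}|\inr{\mu,v}-g(v)| .
\]
\end{Definition}

The objective is convex, depends only on the projection of $\mu$ on the span of $S$, and is coercive on that span. So a minimizer exists, and we take the one of least Euclidean norm. For odd $g$ the objective is the Fenchel--Legendre transform used in \cite{DL}. We make no claim about running time. Comparing the objective at $\hat\mu[g]$ and at $\mu^*$ gives, as in \cite{DL},
\begin{equation}\label{eq:fit}
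\norm{\hat\mu[g]-\mu^*}_S\le2\sup_{v\in S}|g(v)-\inr{\mu^*,v}| .
\end{equation}
From now on, $K_0$ is the smallest power of two that is at least $8m+128\log(5/\delta)$.

\paragraph{A single number of blocks.} For $1\le K\le N$, fix $K$ disjoint blocks of $\lfloor N/K\rfloor$ indices, and let $\bar X_1,\dots,\bar X_K$ be the means of the data over these blocks. Put
\[
g_K(v)=\Med\big(\inr{\bar X_1,v},\dots,\inr{\bar X_K,v}\big),\qquad\hat\mu_K=\hat\mu[g_K].
\]
For even $K$ the median is the midpoint of the two central values. This is the estimator of Theorem~\ref{thm:DL}(b). We will use it with more blocks than $m$ and $\delta$ require.

\paragraph{Chained medians, for known $\Sigma$.} Talagrand's majorizing measure theorem \cite{Ta} provides sets $T_j\subset S$ with $|T_j|\le2^{2^j}$, and maps $\pi_j:S\to T_j$, such that
\begin{equation}\label{eq:MM}
\sup_{v\in S}\sum_{j\ge0}2^{j/2}|v-\pi_jv|_\Sigma\le C\ell_S .
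\end{equation}
Let $j_0=\log_2K_0$ and $j_1=\lfloor\log_2N\rfloor$. We define $\hat\mu_\Sigma=\hat\mu[g_\Sigma]$, where
\begin{equation}\label{eq:chain}
g_\Sigma(v)=g_{2^{j_0}}(\pi_{j_0}v)+\sum_{j=j_0+1}^{j_1}g_{2^j}(\pi_jv-\pi_{j-1}v)+g_{2^{j_1}}(v-\pi_{j_1}v).
\end{equation}
Estimating each link of a chain at its own confidence level is the idea of \cite{BM}. In their setting the end of the chain can be discarded. Here it cannot, because $\inr{\mu^*,v-\pi_{j_1}v}$ may be arbitrarily large. The last term of \eqref{eq:chain} estimates it.

\paragraph{Clipped medians, for the $\ell_p$ norms.} Let $\bar p$ be as in Theorem~\ref{thm:ACHLZ}, let $M=\sqrt{N/\bar p}$, and let $\hat y$ be the coordinate-wise median of the data. Project each $X_i$ onto the cube $\hat y+[-M,M]^d$. We define $\hat\mu^{(p)}$ as the estimator $\hat\mu_{K_0}$ computed from the projected data, with $S$ the unit ball of the dual of $\ell_{\bar p}^d$.

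\subsection{The model}

The upper bounds need neither identical distributions nor the exact covariance.

\begin{Assumption}\label{ass}
The vectors $\tilde X_1,\dots,\tilde X_N$ are independent, have mean $\mu^*$, and have covariance matrices $\preceq\Sigma$. The data satisfy $X_i=\tilde X_i$ for all but at most $m$ indices. These indices and the modified values may depend on the whole sample.
\end{Assumption}

The quantities $\sigma_S$, $\ell_S$ and $\rho=\rank\Sigma$ now refer to this matrix $\Sigma$.

\subsection{Statistical bounds}

The first two bounds involve the increasing function
\[
\varphi(x)=1+\frac{x}{\log(e+x)},\qquad x\ge0 .
\]

\begin{Theorem}\label{thm:mom}
Under Assumption~\ref{ass}, let $\max(1,8m)\le K\le N$. With probability at least $1-3e^{-K/128}$,
\begin{equation}\label{eq:mom}
\norm{\hat\mu_K-\mu^*}_S\le2\sup_{v\in S}|g_K(v)-\inr{\mu^*,v}|
\lesssim\frac{\min\big(\Rad_S,\ \ell_S\sqrt{\varphi(\rho/K)}\big)+\sigma_S\sqrt K}{\sqrt N}.
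\end{equation}
\end{Theorem}

The first term of the minimum gives back Theorem~\ref{thm:DL}(b). The second depends on the laws only through $\Sigma$, and it decreases with $K$. Balancing it against $\sigma_S\sqrt K$ leads to $K\asymp\Ds$. The proof refines the net argument of \cite[Section~2]{LM2}. That argument, with $K$ optimized, would give $\sqrt{D\rho}$ in place of $\Ds$, and a second net gains the logarithm needed to match the lower bound.

\begin{Theorem}\label{thm:chain}
Under Assumption~\ref{ass}, let $\delta\le1/4$ and $N\ge K_0$. With probability at least $1-\delta$,
\[
\norm{\hat\mu_\Sigma-\mu^*}_S\lesssim\frac{\ell_S\sqrt{\varphi(\rho/N)}+\sigma_S\sqrt{m+\log(1/\delta)}}{\sqrt N}.
\]
In particular, if $N\ge\rho$, the error is $\lesssim\big(\ell_S+\sigma_S\sqrt{m+\log(1/\delta)}\big)/\sqrt N$.
\end{Theorem}

The last bound is minimax optimal over the laws with covariance $\preceq\Sigma$, for \emph{every} spanning $S$ and invertible $\Sigma$. The terms in $\ell_S$ and $\delta$ are necessary by Theorem~\ref{thm:DL}(a). For the term in $m$, place the two-point example from the proof of Theorem~\ref{thm:main} on the line spanned by $x=\Sigma v/|v|_\Sigma$, where $v\in S\setminus\{0\}$. This vector satisfies $xx^\top\preceq\Sigma$ and $\norm x_S\ge|v|_\Sigma$. Thus, for $N\ge\rho$, the loss in \eqref{eq:price} is entirely the cost of not knowing $\Sigma$.

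\begin{Theorem}\label{thm:lp}
Under Assumption~\ref{ass} with $\Sigma=I_d$, let $2\le p\le\infty$, $\delta\le1/4$ and $N\ge\max(K_0,8\bar p)$. With probability at least $1-\delta$,
\[
\|\hat\mu^{(p)}-\mu^*\|_p\lesssim d^{1/\bar p}\sqrt{\frac{\bar p}{N}}+\sqrt{\frac{m+\log(1/\delta)}{N}} .
\]
\end{Theorem}

Since $\bE\norm G_p\asymp d^{1/\bar p}\sqrt{\bar p}$, this rate is optimal for the same reasons. The clipping matters: without it, $\hat\mu_K$ can be polynomially suboptimal for these norms \cite{ACHLZ}.

\section{Proofs}\label{sec:proofs}

\paragraph{Proof of Theorem~\ref{thm:main}.}
By homogeneity we take $\sigma=1$. Put $\Lambda=\log(e\rho/D)$, so that $(\Ds)^2\Lambda=D\rho$.

\medskip\noindent\emph{Lower bound: the terms in $m$ and $\delta$.} This is the usual two-point argument (see, e.g., \cite{DLLO}). Let $d=1$ and $S=\{\pm1\}$. Under $P_\pm$, the variable equals $\pm\alpha^{-1/2}$ with probability $\alpha$ and equals $0$ otherwise. Both laws belong to the class, and their means are $\pm\sqrt\alpha$. If the observed sample is identically zero with probability greater than $\delta$ under both laws, then $r^*\ge\sqrt\alpha$.

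This happens without corruption for $\alpha=\log(1/\delta)/(4N)\le1/2$, since $(1-\alpha)^N\ge e^{-2\alpha N}=\sqrt\delta$. It also happens for $\alpha=m/(2N)$. Indeed, with probability at least $1/2$ there are at most $m$ nonzero observations, and the adversary sets them to zero. This gives the second term of \eqref{eq:main}, and settles the case $\rho=1$.

\medskip\noindent\emph{Lower bound: a family of laws.} Let $\rho\ge2$ and let $q$ be the power of two in $(\rho/2,\rho]$. We hide the mean by polynomial interpolation, as in Shamir's secret sharing \cite{Sh}. Fix an integer $1\le k\le q/2$ and reals $a>0$, $\alpha\in(0,1]$. Let $\cC$ be the space of univariate polynomials of degree at most $k$ over $\bF_q$. In $\bR^{q^2}$, with canonical basis $(e_{z,y})_{z,y\in\bF_q}$, set
\[
w_f=\sum_{z\in\bF_q}e_{z,f(z)},\qquad S=\{\pm w_f:f\in\cC\}.
\]
Then $\inr{w_f,w_f}=q$, and $0\le\inr{w_f,w_{f'}}\le k$ for $f'\ne f$. Let $P_f$ be the law of $X=a\,\xi\,e_{Z,f(Z)}$, where $Z$ is uniform on $\bF_q$ and $\xi$ is an independent Bernoulli variable with mean $\alpha$. The mean of $P_f$ is $\mu_f=(a\alpha/q)w_f$, so
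\begin{equation}\label{eq:sep}
\norm{\mu_f-\mu_{f'}}_S\ge\inr{\mu_f-\mu_{f'},w_f}\ge a\alpha/2\qquad(f'\ne f).
\end{equation}

The matrix $\bE XX^\top$ is $a^2\alpha/q$ times the projection on the $q$ coordinates $(z,f(z))$. It dominates the covariance $\Sigma_f$, so $\rank\Sigma_f\le\rho$. The variance of $\inr{X,w_f}$ is $a^2\alpha(1-\alpha)$. For $f'\ne f$, the variance of $\inr{X,w_{f'}}$ is at most $a^2\alpha k/q$.

To bound the width, we treat $\pm w_f$ separately. For the other points of $S$ we replace $\Sigma_f$ by $\bE XX^\top$, which can only increase the width, by Jensen's inequality. Each of these points involves at most $k$ of the coordinates $(z,f(z))$. There are at most $(eq/k)^k$ subsets of $\bF_q$ of size at most $k$, so for independent standard Gaussian variables $G_z$,
\[
\bE\max_{|I|\le k}\Big|\sum_{z\in I}G_z\Big|\le\sqrt{2k\log\big(2(eq/k)^k\big)}\le2k\sqrt{\log(eq/k)} .
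\]
Using $\rho/2<q\le\rho$, we find that every $P_f$ satisfies
\begin{equation}\label{eq:par}
\sigma_S\le a\sqrt\alpha\,\max\Big(\sqrt{1-\alpha},\sqrt{2k/\rho}\Big),\qquad
\ell_S\le a\sqrt\alpha\,\bigg(\sqrt{1-\alpha}+3k\sqrt{\frac{\log(e\rho/k)}{\rho}}\bigg).
\end{equation}

Now draw $f$ uniformly from $\cC$, independently of $(\xi_i,Z_i)_{i\le N}$. Suppose that the event $\{\sum_i\xi_i\le k\}$ has probability at least $3/4$. On this event, $h(z)=\prod_{i:\xi_i=1}(z-Z_i)$ is a nonzero element of $\cC$. The $q$ polynomials $f+\lambda h$, $\lambda\in\bF_q$, produce the same sample. Given $(\xi_i,Z_i)_i$ and the coset $f+\bF_qh$, the polynomial $f$ is uniform on this coset. By \eqref{eq:sep}, the estimator is at distance less than $a\alpha/4$ from at most one of the $q$ corresponding means. Its error is therefore at least $a\alpha/4$ with probability at least $\frac34(1-1/q)>\delta$, and the same holds for some fixed $f$. Hence $r^*\ge a\alpha/4$, provided the laws $P_f$ belong to the class.

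\medskip\noindent\emph{Lower bound: the case $N\ge\Ds/4$.} Take
\[
k=\min(N,\lfloor\Ds\rfloor,q/2)\ge\Ds/4,\qquad\alpha=\frac k{4N},\qquad a=\frac1{4\sqrt\alpha}.
\]
Markov's inequality gives $\bP[\sum_i\xi_i>k]\le1/4$. The function $x^2\log(e\rho/x)$ increases on $(0,\rho]$, and $\Ds\ge D$. Therefore $k^2\log(e\rho/k)\le(\Ds)^2\Lambda=D\rho$. By \eqref{eq:par}, $\sigma_S\le1$ and $\ell_S\le(1+3\sqrt D)/4\le\sqrt D$. We obtain $r^*\ge\sqrt\alpha/16\ge\frac1{64}\sqrt{\Ds/N}$. This suffices, since $\Ds/N\le2\sqrt{\Ds/N}$.

\medskip\noindent\emph{Lower bound: the case $N<\Ds/4$.} Here $N<q/2$. Take
\[
k=N,\qquad\alpha=1,\qquad a=\min\bigg(\sqrt{\frac\rho{2N}},\ \frac1{3N}\sqrt{\frac{D\rho}{\log(e\rho/N)}}\bigg).
\]
By \eqref{eq:par} the laws belong to the class, so $r^*\ge a/4$. Let $N_1=D/\Lambda$, and note that $\log(e\rho/N_1)=\Lambda+\log\Lambda\le2\Lambda$. If $N\ge N_1$, the second term in $a$ is at least $\Ds/(5N)$. If $N<N_1$, then $N\log(e\rho/N)\le2D$, because $x\log(e\rho/x)$ increases on $(0,\rho]$. The second term is then at least $\frac15\sqrt{\rho/N}$. In both cases $a\ge\frac15\min(\sqrt{\rho/N},\Ds/N)$. This suffices, since $\sqrt{\Ds/N}\le\Ds/N$.

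\medskip\noindent\emph{Upper bound.} We apply Theorem~\ref{thm:mom}, proved below, with $K=\min(N,\max(K_0,\lceil\Ds\rceil))$. The assumption on $N$ gives $K\ge K_0$, so the failure probability is at most $\delta$. For $0<x\le\Ds$ we have $\log(e+\rho/x)\ge\log(e+\sqrt{\rho/D})\ge\Lambda/3$, and therefore
\begin{equation}\label{eq:phi}
D\,\varphi(\rho/x)\le D+3(\Ds)^2/x .
\end{equation}

If $N\ge\Ds$, then $\Ds\le K\le K_0+2\Ds$. By \eqref{eq:phi}, $\ell_S^2\varphi(\rho/K)\le D\varphi(\rho/\Ds)\le4\Ds$. The error is $\lesssim\sqrt{(\Ds+K_0)/N}$, which is the required bound because $\Ds\le\rho$.

If $N<\Ds$, then $K=N$, and \eqref{eq:phi} gives $\ell_S^2\varphi(\rho/N)/N\le4(\Ds/N)^2$. Moreover $\Rad_S\le\sqrt\rho$, by \eqref{eq:rank} below. The error is $\lesssim1+\min(\sqrt{\rho/N},\Ds/N)$, and this minimum is at least $1$.\fin

\paragraph{Proof of Theorem~\ref{thm:RM}.}
The mean will be a Reed--Muller codeword, and each observation will show it on a random algebraic set. Independence properties of this set make the covariance equal to the identity. At the same time, a polynomial of low degree has few degrees of freedom on such a set, so each observation reveals little. Both facts are familiar from local decoding \cite{Ye}.

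Let $q$ be the power of two in $(d^{1/t}/2,d^{1/t}]$, and put $d_0=q^t$. We work in $\bR^{d_0}$, with coordinates indexed by $\bF_q^t$. To pass to $\bR^d$, append independent random signs to the data and zeros to the elements of $S$.

Let $\chi:\bF_q\to\{\pm1\}$ be a nontrivial additive character. Then $\sum_{\lambda\in\bF_q}\chi(\lambda x)$ equals $q$ for $x=0$ and vanishes otherwise. To a polynomial $f$ in $t$ variables over $\bF_q$ we associate the unit vector
\[
u_f=d_0^{-1/2}\big(\chi(f(z))\big)_{z\in\bF_q^t}.
\]

\begin{Lemma}\label{lem:code}
Let $\cC$ be a linear space of polynomials of degree at most $k\le q/8$, let $S=\{\pm u_f:f\in\cC\}$, and let $r>0$. Suppose that the sample is a function of $(f,\omega)$, where $f$ is uniform on $\cC$ and $\omega$ is independent of $f$. Suppose also that, with probability at least $3/4$ over $\omega$, there is a nonconstant $h\in\cC$ such that $(f+\lambda h,\omega)$ and $(f,\omega)$ give the same sample for all $f\in\cC$ and $\lambda\in\bF_q$. Then every estimator satisfies $\bP[\norm{\hat\mu-ru_f}_S>r/4]\ge3/8$.
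\end{Lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:code}.}
Condition on such an $\omega$ and on the coset $f_0+\bF_qh$ containing $f$. Then $\hat\mu$ is fixed and $f$ is uniform on the coset. Write $v_\lambda=u_{f_0+\lambda h}$ and $A=\{\lambda:\norm{\hat\mu-rv_\lambda}_S\le r/4\}$. It is enough to show that $|A|\le q/2$.

Fix $\lambda_0\in A$, if $A$ is not empty. For $\lambda\in A$ we have $r\inr{v_{\lambda_0}-v_\lambda,v_{\lambda_0}}\le r/2$, that is, $\inr{v_\lambda,v_{\lambda_0}}\ge1/2$. Also $\inr{v_\lambda,v_{\lambda_0}}=d_0^{-1}\sum_z\chi((\lambda-\lambda_0)h(z))$. Hence
\[
\frac{|A|}4\le\sum_{\lambda\in\bF_q}\inr{v_\lambda,v_{\lambda_0}}^2=\frac q{d_0^2}\,\big|\{(z,z'):h(z)=h(z')\}\big|\le k .
\]
The last step is the Schwartz--Zippel lemma \cite{Sc}: for each $z'$, the nonzero polynomial $h-h(z')$ vanishes on at most a fraction $k/q$ of $\bF_q^t$. Thus $|A|\le4k\le q/2$.\fin

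\noindent\emph{Part (a).} Let $k=\lceil tN^{1/(t-s)}\rceil$ and $I=\binom{k+s}s$. Since $k+1\le2tN^{1/(t-s)}$, we have $q/(k+1)\ge B\ge8$. The polynomials of degree at most $k$ in $t$ variables form a space of dimension
\[
\binom{k+t}t=I\prod_{j=s+1}^t\frac{k+j}j>I\,(k/t)^{t-s}\ge NI .
\]
Let $\cC$ be a subspace of dimension $NI+1$.

Let $E$ be a uniformly random $s$-dimensional affine subspace of $\bF_q^t$. Put $\Delta=q^s$ and $\gamma=(\Delta-1)/(d_0-1)$. The affine group is transitive on pairs of distinct points. Hence a given point lies in $E$ with probability $\Delta/d_0$, and two given distinct points lie in $E$ with probability $\gamma\Delta/d_0$. The vector $V=\sqrt{d_0/\Delta}\,\sum_{z\in E}\chi(f(z))e_z$ therefore satisfies
\[
\bE V=\sqrt\Delta\,u_f,\qquad\bE VV^\top=(1-\gamma)I_{d_0}+\gamma d_0\,u_fu_f^\top .
\]
Let $\xi\in\{\pm1\}$ be independent of $E$, with mean $\sqrt{\gamma d_0/\Delta}\le1$, and set $X=\xi V/\sqrt{1-\gamma}$. Then
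\[
\bE X=ru_f,\qquad\bE XX^\top=I_{d_0}+r^2u_fu_f^\top,\qquad\text{where }r^2=\frac{\gamma d_0}{1-\gamma}\ge\Delta-1\ge\frac\Delta2 .
\]
So the covariance of $X$ is exactly the identity.

The restriction of an element of $\cC$ to an $s$-dimensional affine subspace is a polynomial of degree at most $k$ in $s$ variables. Vanishing on $E_1,\dots,E_N$ thus imposes at most $NI$ linear conditions, and some nonzero $h\in\cC$ meets them all. It is nonconstant, since it has a zero. Lemma~\ref{lem:code}, with $\omega=(E_i,\xi_i)_{i\le N}$, gives $r^*\ge r/4$.

The set $S$ consists of at most $2q^{NI+1}$ unit vectors, so $\ell_S^2\le2\log|S|\le4NI\log d$. As $I\le(k+1)^s$, we conclude that
\[
\Gamma(\cI_d,N)^2\ge\frac{Nr^2}{16\,\ell_S^2}\ge\frac{q^s}{128\,I\log d}\ge\frac{B^s}{128\log d},
\]
which proves \eqref{eq:RM}.

For \eqref{eq:RM1}, let $\theta=s/t$. If $N\le d^\beta$, then $B^s\ge(4t)^{-s}d^{\theta-\beta\theta/(1-\theta)}$. The exponent equals $(1-\sqrt\beta)^2>0$ at $\theta=1-\sqrt\beta$. It suffices to fix $s$ and $t$ with $s/t$ close enough to this value.

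For \eqref{eq:RM2}, let $L=\log d$ and $y=6\sqrt{L\log L}$, so that $1\le y\le L$ for large $d$. Take $s=1$ and $t=\lceil2L/y\rceil$. Then $ty-L\ge L$, $t\le3L$ and $t(t-1)\le6L^2/y^2$. For $N\le de^{-y}$ this gives
\[
\log B\ge\frac{ty-L}{t(t-1)}-\log(4t)\ge\frac{y^2}{6L}-\log(12L)=\log\frac{L^5}{12},
\]
and \eqref{eq:RM2} follows from \eqref{eq:RM}.

\medskip\noindent\emph{Part (b).} Let $k=(\kappa-1)N\le q/8$, and let $\cC$ be the space of all polynomials of degree at most $k$. Let $Q$ be a uniformly random polynomial of degree at most $\kappa-1$. Its values at any $\kappa$ distinct points are independent and uniform. This classical fact holds because a product of $\kappa-1$ affine functions can be chosen to vanish at all of these points except any prescribed one.

Put $V_z=\chi(f(z))$ if $Q(z)=0$, and $V_z=\zeta_z$ otherwise, where the $\zeta_z$ are independent random signs, independent of $Q$. The $V_z$ take values in $\{\pm1\}$, are $\kappa$-wise independent, and have means $\chi(f(z))/q$. So $X=V/\sqrt{1-q^{-2}}$ has identity covariance and mean $ru_f$, with $r\ge q^{t/2-1}$. The even moments of $\inr{X-\bE X,v}$ up to order $\kappa$ are those of a sum of independent bounded variables. By Hoeffding's inequality, the law of $X$ (with the appended signs) belongs to $\cI_{d,\kappa}$.

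With probability at least $1-Nq^{-t}\ge3/4$, none of $Q_1,\dots,Q_N$ is constant. Then $h=Q_1\cdots Q_N$ is a nonconstant element of $\cC$, and it vanishes at every point where the sample depends on $f$. Lemma~\ref{lem:code} gives $r^*\ge q^{t/2-1}/4$. Finally, $\dim\cC\le(k+1)^t\le(\kappa N)^t$, so $\ell_S^2\le4(\kappa N)^t\log d$. The claim follows from $q\ge d^{1/t}/2$.\fin

\paragraph{Proof of Theorem~\ref{thm:mom}.}
We use two counting bounds, both adapted from \cite[Section~2]{LM2}.

\begin{Lemma}\label{lem:count}
Let $Z_1,\dots,Z_K$ be independent integrable random vectors in $\bR^d$.

\emph{(a)} Suppose that $\bE Z_kZ_k^\top\preceq\Sigma/n$ for all $k$. Let $V$ be a finite set with $\log|V|\le xK$, and let $\lambda=\sqrt{8e}\,e^{4(x+1)}$. With probability at least $1-e^{-K}$, for every $v\in V$, fewer than $K/8$ indices $k$ satisfy $|\inr{Z_k,v}|>\lambda|v|_\Sigma/\sqrt n$.

\emph{(b)} Let $W$ be countable and bounded, and put
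\[
a=\sup_{w\in W}\max_{k}\bE|\inr{Z_k,w}|,\qquad b=\frac1K\,\bE\sup_{w\in W}\Big|\sum_{k}\eps_k\inr{Z_k,w}\Big| .
\]
With probability at least $1-e^{-K/128}$, for every $w\in W$, at most $K/8$ indices $k$ satisfy $|\inr{Z_k,w}|>16(a+2b)$.
\end{Lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:count}.}
(a) Fix $v$ and let $j=\lceil K/8\rceil$. By Chebyshev's inequality, the probability that at least $j$ indices exceed the threshold is at most $\binom Kj\lambda^{-2j}\le(8e/\lambda^2)^j\le e^{-(x+1)K}$. Take a union bound over $V$.

(b) We may assume $a>0$. Let $F$ be the supremum over $w\in W$ of the number of indices exceeding the threshold. Symmetrization and contraction \cite[Chapter~11]{BLM} give $\bE\sup_w\sum_k|\inr{Z_k,w}|\le K(a+2b)$, so $\bE F\le K/16$. Changing one $Z_k$ changes $F$ by at most $1$. The bounded differences inequality \cite[Theorem~6.2]{BLM} gives $\bP[F>K/8]\le e^{-K/128}$.\fin

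Let $Y_i=\tilde X_i-\mu^*$ and $n=\lfloor N/K\rfloor\ge N/(2K)$, and let $Z_k$ be the mean of the $Y_i$ over the $k$-th block. Then $\bE Z_kZ_k^\top\preceq\Sigma/n$, and $\bar X_k-\mu^*=Z_k$ for all but at most $m\le K/8$ blocks. Consequently,
\begin{equation}\label{eq:median}
\big|\{k:|\inr{Z_k,v}|>r\}\big|<3K/8\quad\Longrightarrow\quad|g_K(v)-\inr{\mu^*,v}|\le r .
\end{equation}
A random vector $U$ with $\bE UU^\top\preceq\tau^2\Sigma$ lies almost surely in the range of $\Sigma$. With $\Sigma^{-1/2}$ the pseudo-inverse of $\Sigma^{1/2}$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:rank}
\bE\sup_{|w|_\Sigma\le\eta}|\inr{U,w}|\le\eta\,\bE\|\Sigma^{-1/2}U\|_2\le\eta\tau\sqrt\rho .
\end{equation}
The first inequality in \eqref{eq:mom} is \eqref{eq:fit}. The minimum in \eqref{eq:mom} is deterministic, so we can treat its two terms separately.

\medskip\noindent\emph{The term $\Rad_S$.} Apply Lemma~\ref{lem:count}(b) with $W=S$. We have $a\le\sigma_S/\sqrt n$. Condition on the signs of the blocks, symmetrize the individual $Y_i$, and add the unused indices by Jensen's inequality. This gives $b\le4\Rad_S/\sqrt N$, and \eqref{eq:median} concludes.

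\medskip\noindent\emph{The term $\ell_S\sqrt{\varphi(\rho/K)}$.} By Sudakov's inequality \cite[Theorem~3.18]{LT}, for every $x\ge1$ the set $S$ contains a net for $|\cdot|_\Sigma$ of cardinality at most $e^x$ and radius $C\ell_S/\sqrt x$. Put $y=\frac1{16}\log(e+\rho/K)$. Let $V_1$ and $V_2$ be such nets for $x=K$ and $x=(1+y)K$. Their radii are
\[
\eta_1=\frac{C\ell_S}{\sqrt K},\qquad\eta_2=\frac{\eta_1}{\sqrt{1+y}} .
\]
For $v\in S$, choose nearest points $v_1\in V_1$ and $v_2\in V_2$, and write $v=v_1+(v_2-v_1)+(v-v_2)$. We apply Lemma~\ref{lem:count} to each of the three pieces.
\begin{itemize}
\item The vectors $v_1$ satisfy $|v_1|_\Sigma\le\sigma_S$. Part (a) with $x=1$ gives a threshold $r_1\lesssim\sigma_S\sqrt{K/N}$.
\item The vectors $v_2-v_1$ take at most $e^{(2+y)K}$ values and satisfy $|v_2-v_1|_\Sigma\le2\eta_1$. Part (a) gives a threshold
\[
r_2\lesssim e^{4y}\eta_1\sqrt{K/N}\lesssim(e+\rho/K)^{1/4}\,\ell_S/\sqrt N .
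\]
\item For $W=\{v-v_2:v\in S\}$ we have $a\le\eta_2/\sqrt n$, and \eqref{eq:rank} gives $b\le\eta_2\sqrt{\rho/(nK)}$. Part (b) gives a threshold
\[
r_3\lesssim\bigg(1+\sqrt{\frac{\rho}{(1+y)K}}\bigg)\frac{\ell_S}{\sqrt N} .
\]
\end{itemize}
Both $r_2$ and $r_3$ are $\lesssim\ell_S\sqrt{\varphi(\rho/K)/N}$. With probability at least $1-3e^{-K/128}$, for every $v\in S$, fewer than $3K/8$ indices satisfy $|\inr{Z_k,v}|>r_1+r_2+r_3$. Again \eqref{eq:median} concludes.\fin

\paragraph{Proof of Theorem~\ref{thm:chain}.}
Apply Lemma~\ref{lem:count}(a) with $x=2$ and $K=2^j$, for each $j_0\le j\le j_1$. At level $j_0$ use the set $T_{j_0}$, and at a level $j>j_0$ use $T_j-T_{j-1}$. By \eqref{eq:median} and \eqref{eq:MM}, outside an event of probability $\sum_{j\ge j_0}e^{-2^j}\le2e^{-K_0}$, the sum of all terms of \eqref{eq:chain} but the last differs from $\inr{\mu^*,\pi_{j_1}v}$ by at most
\[
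\frac C{\sqrt N}\Big(\sigma_S\sqrt{K_0}+\sum_{j>j_0}2^{j/2}|\pi_jv-\pi_{j-1}v|_\Sigma\Big)\lesssim\frac{\sigma_S\sqrt{K_0}+\ell_S}{\sqrt N},
\]
simultaneously for all $v\in S$.

For the last term, let $K=2^{j_1}\in(N/2,N]$ and $S'=\{\pm(v-\pi_{j_1}v):v\in S\}$. Then $\ell_{S'}\le2\ell_S$, and \eqref{eq:MM} gives $\sigma_{S'}\sqrt K\le C\ell_S$. Apply Theorem~\ref{thm:mom} to $S'$ and use $\varphi(2x)\le2\varphi(x)$. Outside an event of probability $3e^{-K_0/128}$,
\[
\sup_{w\in S'}|g_K(w)-\inr{\mu^*,w}|\lesssim\ell_S\sqrt{\varphi(\rho/N)/N} .
\]
Add the two bounds and apply \eqref{eq:fit}. The total failure probability is at most $5e^{-K_0/128}\le\delta$.\fin

\paragraph{Proof of Theorem~\ref{thm:lp}.}
Since $\norm\cdot_p\le\norm\cdot_{\bar p}$, we may assume $p=\bar p$. Every $v\in S$ satisfies $\norm v_2\le1$ and $\norm v_1\le d^{1/p}$. Let $K=K_0$, $n=\lfloor N/K\rfloor$, $Y_i=\tilde X_i-\mu^*$ and $\theta=\hat y-\mu^*$. We must bound the error by $C(d^{1/p}/M+\sqrt{K/N})$.

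\medskip\noindent\emph{The center of the cube.} Let $J=\lceil N/4\rceil\ge2p$, and let $b_j$ be the $J$-th largest of $|Y_{1j}|,\dots,|Y_{Nj}|$. Since $J-1+m<N/2$, we have $|\theta_j|\le b_j$. Chebyshev's inequality gives $\bP[b_j>x]\le\binom NJx^{-2J}\le(4e/x^2)^J$, and hence $\bE\big(b_j/(2\sqrt e)\big)^J\le2$. By Markov's inequality, with probability at least $1-e^{-J}$,
\begin{equation}\label{eq:center}
\Big(\frac1d\sum_j|\theta_j|^{2p}\Big)^{1/(2p)}\le\Big(\frac1d\sum_jb_j^J\Big)^{1/J}\le C .
\end{equation}

\noindent\emph{Removing the dependence on the center.} Let $\Pi_\tau$ be the projection of $\bR$ onto $[\tau-M,\tau+M]$. The difference $|\Pi_\tau x-\Pi_0x|$ is at most $|\tau|$, and it vanishes if $|x|$ and $|\tau|$ are both at most $M/2$. Hence
\[
|\Pi_\tau x-\Pi_0x|\le M\mathbf 1_{\{|x|>M/2\}}+2\tau^2/M .
\]
Let $A_k$ and $H_k$ be the means over the $k$-th block of the vectors $(\Pi_0Y_{ij})_{j\le d}$ and $(M\mathbf 1_{\{|Y_{ij}|>M/2\}})_{j\le d}$. Let $\bar X_k'$ be the block means of the projected data, and write $v^+=(|v_j|)_{j\le d}$. On the event \eqref{eq:center}, H\"older's inequality shows that every uncorrupted block and every $v\in S$ satisfy
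\begin{equation}\label{eq:clip}
|\inr{\bar X_k'-\mu^*,v}|\le|\inr{A_k,v}|+\inr{H_k,v^+}+Cd^{1/p}/M .
\end{equation}

\noindent\emph{Counting the blocks.} We apply Lemma~\ref{lem:count}(b) to $(A_k)$ with $W=S$, and to $(H_k)$ with $W=\{v^+:v\in S\}$. From $|x-\Pi_0x|\le x^2/M$ and Chebyshev's inequality,
\[
\bE|\inr{A_k,v}|\le n^{-1/2}+d^{1/p}/M,\qquad\bE\inr{H_k,v^+}\le4d^{1/p}/M .
\]
This bounds $a$ in both applications.

To bound $b$, fix a coordinate $j$, and let $U_i$ stand for either $\Pi_0Y_{ij}$ or $M\mathbf 1_{\{|Y_{ij}|>M/2\}}$. These variables are independent, with $|U_i|\le M$, $\bE U_i^2\le4$ and $|\bE U_i|\le4/M$. For any fixed signs, Bernstein's inequality gives
\[
\Big\|\sum_i\pm U_i\Big\|_{L_p}\le\frac{4N}M+C\big(\sqrt{Np}+Mp\big)\lesssim\frac NM .
\]
Summing the $p$-th moments over $j$, and using $nK\ge N/2$, we get $b\lesssim d^{1/p}/M$ in both applications.

Thus, with probability at least $1-2e^{-K/128}-e^{-J}\ge1-\delta$, the following holds for every $v\in S$. The left-hand side of \eqref{eq:clip} is at most $C(d^{1/p}/M+\sqrt{K/N})$ for all but at most $K/4+m<K/2$ blocks. The median obeys the same bound, and \eqref{eq:fit} completes the proof.\fin

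\end{document}
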